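\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Ex}{\operatorname{\mathbf E}}
\newcommand{\Prb}{\operatorname{\mathbf{Pr}}}

\title{Matching with Edge Arrivals beyond Stationary Contention Resolution:\\
a $3/8$ prophet inequality for general graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a $3/8$-competitive prophet inequality for weighted matching in general graphs, where edges have independent weights and arrive in an unknown adversarial order. Ezra, Feldman, Gravin and Tang obtained $0.337$ for this problem, and the best previous ratio is $0.3718$. For bipartite graphs we obtain $0.386$, improving on $(3-\sqrt5)/2\approx0.382$. Both guarantees hold against the optimal fractional matching. The previous records come from stationary online contention resolution schemes, and both of our ratios exceed what any such scheme can achieve. We gain by using constraints that a prophet satisfies and the ex-ante relaxation does not.
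\end{abstract}

\section{Introduction}

A matching platform often has to accept or decline a match before it knows which other matches will become possible. The \emph{prophet inequality with edge arrivals} is a basic model of this decision. The edges of a known graph have independent random weights with known distributions. The weights are revealed one at a time, and each edge is accepted or rejected on the spot. The accepted edges must form a matching. Its expected weight is compared with that of a \emph{prophet}, who sees all weights in advance.

Gravin and Wang~\cite{GW} obtained the ratio $1/3$ for bipartite graphs. Ezra, Feldman, Gravin and Tang~\cite{EFGT} obtained $0.337$ for general graphs by constructing an \emph{online contention resolution scheme} (OCRS)~\cite{FSZ}. They noted that their argument would give $(3-\sqrt5)/2$ if the endpoints of an edge were free independently. This number is now called the \emph{independence benchmark}. MacRury, Ma and Grammel~\cite{MMG} improved the ratio to $0.344$.

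Further progress came from \emph{stationary} schemes, whose output distribution does not depend on the arrival order. Aminian, Niazadeh and Nuti~\cite{ANN} introduced them, attained the independence benchmark on bipartite graphs, and showed that no stationary OCRS does better. For general graphs, Ru, Cao, Zhang and Zhao~\cite{RCZZ} gave a $0.3718$-selectable stationary OCRS. They also proved that none is $0.3742$-selectable, even on simple graphs. See Table~\ref{tab}.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|}
\hline
 & General graphs & Bipartite graphs\\ \hline
Ezra et al.~\cite{EFGT} & $0.337$ & $0.337$\\
Best previous ratio & $0.3718$ \cite{RCZZ} & $(3-\sqrt5)/2$ \cite{ANN}\\
Limit for stationary OCRSs & $<0.3742$ \cite{RCZZ} & $(3-\sqrt5)/2$ \cite{ANN}\\
This paper & $\mathbf{0.375}$ (Theorem~\ref{thm:main}) & $\mathbf{0.386}$ (Theorem~\ref{thm:bip})\\ \hline
\end{tabular}
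\caption{Competitive ratios against the prophet under edge arrivals.}\label{tab}
\end{table}

\subsection{Our Results}

\paragraph{General graphs.}
Our main result is a $3/8$-competitive algorithm in the edge arrival model of~\cite{EFGT}. The guarantee holds even against a prophet who may choose a fractional matching.

\paragraph{Bipartite graphs.}
With one parameter changed, the same algorithm is $0.386$-competitive on bipartite graphs. So the independence benchmark is not the optimal ratio against the prophet on these graphs.

\medskip
These are results about competitive ratios. We do not bound the time needed to compute the parameters of the algorithm. Unlike OCRS guarantees, ours are not claimed against the ex-ante relaxation.

\subsection{Our Techniques}

An OCRS may accept an edge only when the edge is active, and the activation probabilities at a vertex sum to at most one. A real prophet leaves more room. If several edges at a vertex may have high weight, he sometimes sees two of them together and must give one up. Hence only part of his matching consists of edges that he takes with probability close to one, given their weight. The other edges can be accepted at a higher rate than an OCRS allows.

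We use this room in a mixture of two monomer--dimer distributions. The first aims at a fraction $15/32$ of the prophet's marginals, and the second supplies what the first misses. The online implementation of such distributions is from~\cite{ANN}. The idea of mixing two of them in this way is from~\cite{RCZZ}, where the first aims at $0.4075$.

In bipartite graphs, a constraint at each single vertex bounds the shortfall, and this suffices. In general graphs, the endpoints of an edge may compete for common neighbors, which makes them negatively correlated. Two further ingredients handle this. A constraint on triples of vertices shows that large shortfalls rule out strong competition. A bound on the sum of squared correlations at a vertex shows that it cannot compete strongly with many other vertices.

\subsection{Related Work}

The single-vertex constraint is Border's condition from auction theory~\cite{Border}. Constraints of this type have been used for query-commit matching~\cite{CTT,GKS} and for online stochastic matching~\cite{HS}. Ma, MacRury and Nuti~\cite{MMN} attain the independence benchmark in general graphs when all activation probabilities vanish, and bound the selectability of every OCRS by about $0.390$. Against the prophet, no algorithm beats $3/7$ on bipartite graphs~\cite{CCFPW} or $0.419$ on general graphs~\cite{SV}. For vertex arrivals, the ratio $1/2$ of~\cite{EFGT} is tight.

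\subsection{Paper Roadmap}

Section~\ref{sec:prelim} describes the algorithm and reduces its analysis to one inequality per edge. Section~\ref{sec:edge} proves this inequality, first for bipartite graphs and then for general graphs. Section~\ref{sec:disc} lists open problems.

\section{Model and Preliminaries}\label{sec:prelim}

Let $G$ be a finite simple graph. Its edges have independent nonnegative weights $w_e$ with known distributions and finite means. An oblivious adversary fixes the arrival order, which the algorithm does not know. Let $f=f(w)$ be a fixed measurable choice of a maximum-weight fractional matching, so $f\ge0$ and $\sum_{e\ni u}f_e\le1$ for all $u$. An algorithm is \emph{$c$-competitive} if the expected weight of its matching is at least $c\,\Ex[\sum_e w_ef_e]$ in every order. This implies the same ratio against the optimal integral matching.

We attach to each vertex $u$ a new pendant edge of weight zero, and extend $f$ to it so that $\sum_{e\ni u}f_e=1$. From now on $G$ includes these edges, although they never arrive. The vertices and edges of the input are called \emph{original}. Quantities indexed by a missing edge are zero.

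\subsection{The Marginals of the Prophet}\label{sec:marg}

Let $y_e=y_e(w_e)=\Ex[f_e\mid w_e]\in[0,1]$ and $x_e=\Ex[y_e]$. The prophet's value is $\sum_e\Ex[w_ey_e]$. Given an event $C_e$ determined by $w_e$ for each edge $e$, put
\[
\sigma_e=\Prb[C_e],\qquad j_e=\Ex[y_e\mathbf 1_{C_e}],\qquad j_u=\sum_{e\ni u}j_e,\qquad r_u=\prod_{e\ni u}(1-\sigma_e).
\]

\begin{lemma}\label{lem:border}
For distinct vertices $u,v,s$,
\[
j_u\le1-r_u\qquad\text{and}\qquad j_u+j_v+(x_{us}-j_{us})+(x_{vs}-j_{vs})\le2-r_ur_v .
\]
\end{lemma}
\begin{proof}
The variable $J_u=\sum_{e\ni u}f_e\mathbf 1_{C_e}$ has mean $j_u$. It is at most $1$, and it vanishes if no event at $u$ occurs. This gives the first bound. The variable
$J_u+f_{us}(1-\mathbf 1_{C_{us}})+J_v+f_{vs}(1-\mathbf 1_{C_{vs}})$
is at most $2$. With probability at least $r_ur_v$ no event at $u$ or $v$ occurs, and then it equals $f_{us}+f_{vs}\le1$.
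\end{proof}

\subsection{Monomer--Dimer Distributions}

Given activities $\lambda_e\ge0$, the \emph{monomer--dimer distribution} gives a matching $M$ probability $\lambda(M)/Z$, where $\lambda(M)=\prod_{e\in M}\lambda_e$ and $Z$ is the normalizing constant. Let $Z_U$ be the corresponding constant for $G-U$. Then $q_U=Z_U/Z$ is the probability that all vertices of $U$ are free. For an edge $e=uv$ write
\[
a_e=q_{uv},\qquad \mu_e=\Prb[e\in M]=\lambda_ea_e,\qquad \alpha_e=a_e+\mu_e .
\]
The \emph{availability} $\alpha_e$ is the probability that $u$ and $v$ are free in $M\setminus\{e\}$.

For $u\ne v$, let $O(u,v)$ and $N(u,v)$ be the sums of $\lambda(P)q_{V(P)}^2$ over the $u$--$v$ paths $P$ with an odd and an even number of edges, respectively. Both are zero for $u=v$. A superscript means that a quantity is computed in a subgraph with the same activities. The following facts go back to Heilmann and Lieb~\cite{HL}.

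\begin{lemma}\label{lem:paths}
For $u\neq v$,
\[
q_{uv}=q_uq_v+O(u,v)-N(u,v)\qquad\text{and}\qquad N(u,v)=q_u^2\sum_s\lambda_{us}O^{G-u}(s,v).
\]
Moreover, $\sum_sO(u,s)\le q_u(1-q_u)\le\frac14$.
\end{lemma}
\begin{proof}
Expanding $Z$ and $Z_v$ at the vertex $u$ gives
\begin{align*}
ZZ_{uv}-Z_uZ_v&=\lambda_{uv}Z_{uv}^2-\sum_{s\ne v}\lambda_{us}(Z_uZ_{usv}-Z_{us}Z_{uv}),\\
ZZ_u&=Z_u^2+\sum_s\lambda_{us}Z_uZ_{us}.
\end{align*}
Induction on the number of vertices now yields the first identity, and also $q_u=q_u^2+\sum_s(O(u,s)+N(u,s))$. For the second identity, remove the first edge of each path.
\end{proof}

The next lemma describes a pair $u,v$ through the graph $H=G-u-v$. Parts (a) and (b) follow the approach of \cite[Section~3]{RCZZ}. For vertices $s\ne i$ of $H$ let
\[
h_s=q^H_s,\quad L_s=\sum_{i'\in H}\lambda_{si'},\quad K_{ss}=1,\quad K_{si}=\frac{N^H(s,i)}{h_sh_i},\quad
\beta_s=\lambda_{us}q_{uv}h_s,\quad \beta'_s=\lambda_{vs}q_{uv}h_s .
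\]
Thus $\beta_s=\Prb[us\in M,\ v\text{ free}]\le\mu_{us}$ and $\sum_s\beta_s=q_v-q_{uv}$, and symmetrically for $\beta'$.

\begin{lemma}\label{lem:pair}
\begin{enumerate}
\item[(a)] $N(u,v)\le\sum_s\bigl[\beta_s\beta'_s+\frac{L_s}8(\beta_s^2+\beta_s'^2)\bigr]$.
\item[(b)] $\sum_{i\ne s}K_{si}h_i\le\delta_s$ for some $\delta_s\in[0,1)$ with $\delta_s\le\frac{L_s}4(1-\delta_s)^2$.
\item[(c)] $\beta_s\bigl(q_u-\sum_iK_{si}\beta'_i\bigr)\le q_{uv}\mu_{us}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $s$, write $\hat h_i=q_i^{H-s}$, and let $\delta_s=h_s\sum_{i\in H}\lambda_{si}\hat h_i(1-\hat h_i)$. By Lemma~\ref{lem:paths},
\[
\textstyle\sum_iN^H(s,i)\le h_s\delta_s\le h_s^2L_s/4 .
\]
Since $1/h_s=1+\sum_i\lambda_{si}\hat h_i$, we have $\delta_s<1$ and $\delta_s=\sum_i\lambda_{si}\hat h_i(1-\delta_s-\hat h_i)\le L_s(1-\delta_s)^2/4$. This proves (b).

Removing both end edges of each even path gives $N(u,v)=\sum_{s,i}\beta_sK_{si}\beta_i'$. A term with $s\ne i$ is at most $\frac12N^H(s,i)(\beta_s^2/h_s^2+\beta_i'^2/h_i^2)$. Summing proves (a).

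For (c), expand at $v$ to get $q_{us}=q_{uv}(h_s+\sum_{i\ne s}\lambda_{vi}q^H_{si})$. Since $q^H_{si}\ge h_sh_i(1-K_{si})$ and $K_{ss}=1$, we get $q_{us}\ge h_s(q_u-\sum_iK_{si}\beta_i')$. Multiply by $\lambda_{us}q_{uv}$.
\end{proof}

We use one result on these distributions without proof.

\begin{theorem}[{\cite[Theorem 1]{RCZZ}}]\label{thm:vacancy}
If a monomer--dimer distribution covers every vertex with probability at most $d\le4/7$, then $q_{uv}\ge\sqrt{d^2+(1-d)^2}-d$ for all distinct $u,v$.
\end{theorem}

\subsection{Reduction: Prophet Inequality to Availability}

Given functions $g_e(w_e)\in[0,1]$ with means $p_e<1$, let $\lambda_e=p_e/(1-p_e)$. Consider the following version of the simulate-then-replace algorithm of~\cite{ANN}.

\begin{quote}
\textbf{Algorithm 1.} Draw $M$ from the monomer--dimer distribution. When an edge $e$ arrives, remove it from $M$ if it is there. If both its endpoints are now free in $M$, then with probability $g_e(w_e)$ accept $e$ and add it to $M$.
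\end{quote}

Each step resamples $e$ from its conditional distribution given $M\setminus\{e\}$, so the distribution of $M$ never changes. Accepted edges stay in $M$, so they form a matching. When $e$ arrives, $M$ is independent of $w_e$. Hence $e$ is accepted with probability $\alpha_eg_e(w_e)$ given $w_e$.

\begin{lemma}\label{lem:fit}
Let $D_e(w_e)\ge0$ be target functions with $\sum_{e\ni u}\Ex[D_e]\le d<1/2$ for all $u$. Then the $g_e$ can be chosen so that $\alpha_eg_e=\min\{D_e,\alpha_e\}$ for all $e$.
\end{lemma}
\begin{proof}
Fix $\bar p\in(\frac d{1-d},1)$. The map with coordinates $\min\{\bar p,\Ex\min\{1,D_e/\alpha_e(p)\}\}$ is continuous on the cube $0\le p_e\le\bar p$. By Brouwer's theorem it has a fixed point. There $\mu_e=\alpha_ep_e\le\Ex[D_e]$, so $a_e\ge1-2d$ by a union bound. Thus $\lambda_e\le d/(1-2d)$, which means $p_e\le d/(1-d)<\bar p$. So $g_e=\min\{1,D_e/\alpha_e\}$ has mean $p_e$, as required.
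\end{proof}

\paragraph{The first distribution.}
Throughout the paper
\[
m=\tfrac{15}{32},\qquad b=1-m=\tfrac{17}{32}.
\]
Apply Lemma~\ref{lem:fit} with $D_e=my_e$. From now on $q,a,\mu,\alpha,\lambda,N$ refer to the resulting distribution. Use the notation of Section~\ref{sec:marg} for the events $C_e=\{my_e>\alpha_e\}$, on which the target is missed. Let
\[
\tau_e=\sigma_e\alpha_e,\quad \phi_e=m(x_e-j_e),\quad d_e=mj_e-\tau_e,\quad \Lambda_e=-\ln(1-\sigma_e),\quad \Delta_u=\sum_{e\ni u}d_e .
\]
Then $\mu_e=\tau_e+\phi_e=mx_e-d_e$. We call $d_e\ge0$ and $\Delta_u$ the \emph{shortfalls} of $e$ and $u$. Every vertex has $q_u\ge b+\Delta_u$, with equality if $u$ is original. Theorem~\ref{thm:vacancy} and the union bound $a_e\ge1-2m+\mu_e$ give
\begin{equation}\label{eq:basic}
a_e\ge0.2397\qquad\text{and}\qquad\lambda_e\le15/17 .
\end{equation}
Since $\sigma_e\le\mu_e/\alpha_e=\lambda_e/(1+\lambda_e)$ and $-\ln(1-\sigma)/\sigma$ is increasing, for $\mu_e>0$ we have
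\begin{equation}\label{eq:log}
\Lambda_e\le\tau_e\ln(1+\lambda_e)/\mu_e\le\tau_e/a_e .
\end{equation}
If $\mu_e=0$, then $\Lambda_e=\tau_e=0$. So if $a_e\ge A>0$ for all edges at $u$, Lemma~\ref{lem:border} gives
\begin{equation}\label{eq:short}
\Delta_u=mj_u-\sum_{e\ni u}\tau_e\le m(1-r_u)+A\ln r_u\le m-A+A\ln(A/m).
\end{equation}
Taking $A=0.2397$ shows that $\Delta_u<0.0683$ for all $u$. In particular $q_u<0.6$ for original $u$.

\paragraph{The second distribution.}
Let $0<\pi\le5/6$ and $\kappa=\pi/(1-\pi)$. Since $\kappa\Delta_u<1/2$, Lemma~\ref{lem:fit} applies to $D_e=\kappa(my_e-\alpha_e)^+$. Denote the resulting availabilities by $\tilde\alpha_e$. Our algorithm tosses one coin before the first arrival. With probability $\pi$ it runs Algorithm~1 for the first distribution, and otherwise for the second.

\begin{theorem}\label{thm:red}
If $\pi\alpha_e+(1-\pi)\tilde\alpha_e\ge\pi m$ for every original edge $e$, then the algorithm is $\pi m$-competitive.
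\end{theorem}
\begin{proof}
Given $w_e$, the edge $e$ is accepted with probability
\[
\pi\min\{my_e,\alpha_e\}+\min\{\pi(my_e-\alpha_e)^+,(1-\pi)\tilde\alpha_e\}.
\]
By the hypothesis and $y_e\le1$, this equals $\pi my_e$. Multiply by $w_e$, take expectations, and sum over $e$.
\end{proof}

\section{A $3/8$ Prophet Inequality for Matching with Edge Arrival}\label{sec:edge}

We now verify the hypothesis of Theorem~\ref{thm:red}. The bipartite case shows where the gain comes from. The general case also requires control of negative correlation.

\subsection{Warm-up: $0.386$ for Bipartite Graphs}

\begin{theorem}\label{thm:bip}
There is a $0.386$-competitive algorithm for bipartite graphs with edge arrivals.
\end{theorem}
\begin{proof}
No even path joins the endpoints of an edge $uv$. So in both distributions they are nonnegatively correlated, by Lemma~\ref{lem:paths}. If $\Delta_u\ge0.035$, then $a_{uv}\ge q_ub\ge0.3008$ for all edges at $u$, and \eqref{eq:short} gives $\Delta_u<0.0346$. This contradiction shows that $\Delta_u<0.035$ for all $u$.

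Let $\pi=0.824$ and $c=\pi m=0.38625$, so that $\kappa>4.68$. For $e=uv$,
\begin{align*}
\pi\alpha_e+(1-\pi)\tilde\alpha_e&\ge\pi(b+\Delta_u)(b+\Delta_v)+(1-\pi)(1-\kappa\Delta_u)(1-\kappa\Delta_v)\\
&=(1-c)^2+\kappa(m-c-\Delta_u)(m-c-\Delta_v)\\
&\ge0.61375^2+4.68\cdot0.0475^2>0.387>c .
\end{align*}
Theorem~\ref{thm:red} completes the proof.
\end{proof}

\subsection{General Graphs: $3/8$}

For general graphs we take $\pi=4/5$, so that $\kappa=4$. The following lemma is the main technical step.

\begin{lemma}\label{lem:key}
Every original edge $e$ satisfies $\alpha_e+\frac14\tilde\alpha_e\ge m$.
\end{lemma}

\begin{theorem}\label{thm:main}
There is a $3/8$-competitive algorithm for general graphs with edge arrivals.
\end{theorem}
\begin{proof}
Lemma~\ref{lem:key} is the hypothesis of Theorem~\ref{thm:red} for $\pi=4/5$, and $\frac45\cdot\frac{15}{32}=\frac38$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:key}}

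We first bound the shortfall at a single vertex. We then define an \emph{overlap} between the neighborhoods of the two endpoints of an edge. Low availability forces the overlap to be large, while Lemma~\ref{lem:border} forces it to be small.

\subsubsection*{A single vertex}

Fix an original vertex $u$. Index the edges $us$ with $\mu_{us}>0$ by their endpoint $s$, and let
\[
\nu_s=\bigl(q_uq_s-a_s(1-\mu_s)\bigr)^+,\quad c_u=\frac{q_u^2}{4b},\quad
B_s=\mu_s\Bigl(m-\mu_s+\frac{\nu_s}{a_s}\Bigr),\quad T_s=\tau_s\Bigl(\frac{\nu_s^2}{\mu_s}-c_uB_s\Bigr).
\]
For other $s$ put $\nu_s=B_s=T_s=0$. Note that $c_u\le0.17$. The edge $us$ alone contributes $\mu_sa_s$ to $O(u,s)$, so Lemma~\ref{lem:paths} and \eqref{eq:basic} give
\begin{equation}\label{eq:nu}
\nu_s\le N(u,s)\le\tfrac{15}{68}q_u^2 .
\end{equation}
We will charge the loss that negative correlation causes on the edge $us$ to $T_s$. The next lemma bounds the total charge.

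\begin{lemma}\label{lem:budget}
We have $\sum_sT_s\le0.063\,c_um(1-j_u)$. For every neighbor $v$ of $u$,
\[
\sum_{s\ne v}T_s\le0.063\,c_um(1-j_u)-N(u,v)^2+c_u\mu_vB_v .
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:paths} and Cauchy--Schwarz, $N(u,i)^2\le\frac14q_u^4\sum_s\lambda_s^2O^{G-u}(s,i)$. Sum over $i$ and use $q_s^{G-u}=a_s/q_u$ to get
\begin{equation}\label{eq:l2}
\sum_iN(u,i)^2\le\frac{q_u^2}4\sum_s\mu_s^2\Bigl(\frac{q_u}{a_s}-1\Bigr)\le c_u\sum_s\mu_sB_s .
\end{equation}
The last step uses $bq_u\le q_uq_s\le a_s(1-\mu_s)+\nu_s$. Next, maximizing over $\nu_s$ and then over $\mu_s$,
\[
c_uB_s-\frac{\nu_s^2}{\mu_s}=c_u\mu_s(m-\mu_s)+c_u\lambda_s\nu_s-\frac{\nu_s^2}{\mu_s}
\le\frac{c_u}4\Bigl(m+\frac{c_u\lambda_s^2}4\Bigr)^2\le0.063\,c_u .
\]
Since $\tau_s=\mu_s-\phi_s$, it follows that $T_s\le N(u,s)^2-c_u\mu_sB_s+0.063\,c_u\phi_s$. Both claims follow by summing, using \eqref{eq:l2} and $\sum_s\phi_s=m(1-j_u)$.
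\end{proof}

\begin{lemma}\label{lem:edge}
We have $\Delta_u\le0.04$. For every edge $us$,
\begin{equation}\label{eq:edge}
2(q_uq_s\Lambda_s-\tau_s)+2\tau_s\mu_s+1.82\,\sigma_s(b^2-\alpha_s)^+\le5.4\,T_s .
\end{equation}
\end{lemma}
\begin{proof}
If $\sigma_s=0$, then $\Lambda_s=\tau_s=T_s=0$. So consider an edge with $\sigma_s>0$, and drop the index $s$ from edge quantities. Then $\alpha<m$. With $\omega=3/(6a+4\mu)$, \eqref{eq:basic} gives
\begin{equation}\label{eq:range}
1\le\omega\le2.086,\qquad\mu\le0.2291,\qquad\mu\le0.75/\omega-0.3595 .
\end{equation}
We use $\ln(1+\lambda)\le\lambda(6+\lambda)/(6+4\lambda)$ for $\lambda\ge0$, which follows by differentiation. By \eqref{eq:log} it gives $\Lambda\le\tau(1-\omega\mu)/a=2\tau\omega(1+\frac\mu{6a})$. Since $q_uq_s\le a(1-\mu)+\nu$,
\begin{equation}\label{eq:pade}
q_uq_s\Lambda-\tau\le\tau\Bigl[2\omega\nu-\mu-\omega\mu\Bigl(1-\mu-\frac\nu{3a}\Bigr)\Bigr].
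\end{equation}

We first bound $\Delta_u$. From $q_u<0.6$ and \eqref{eq:nu} we get $\nu/a\le1/3$. So \eqref{eq:range} and \eqref{eq:pade} give
\[
q_uq_s\Lambda-\tau\le\tau\bigl[\omega(2\nu-1.248\mu)-\mu/4\bigr]\le\tau\bigl[1.68\,\nu^2/\mu-\mu/4\bigr]\le1.68\,T,
\]
where the last step uses $1.68\cdot0.17\,(m+\frac13)<\frac14$. Sum over the edges at $u$. By Lemmas~\ref{lem:budget} and~\ref{lem:border},
\[
\Delta_u\le mj_u+0.018\,m(1-j_u)+bq_u\ln r_u\le m-0.982\,mr_u+bq_u\ln r_u .
\]
If $\Delta_u\ge0.04$, then $bq_u\ge A:=0.3034$, and the right side is at most $m-A+A\ln\frac A{0.982m}<0.039$. Hence $\Delta_u\le0.04$.

Now $q_u\le0.57125$, so $\nu/a\le0.301$ and $5.4\,c_u\le0.83$. Let $\rho=\nu/\mu$. By \eqref{eq:pade}, the left side of \eqref{eq:edge} minus its right side is at most $\tau\mu X$, where
\[
X=4\omega\rho-5.4\rho^2-2\omega(0.8996-\mu)+0.83(0.77-\mu)+\frac{1.82(b^2-\alpha)^+}{\alpha\mu}.
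\]
It remains to show $X\le0$.

\paragraph{Case (a): $\alpha\ge b^2$.}
Here $\omega=3/(2a+4\alpha)\le1.866$. By \eqref{eq:range}, $\mu\le0.63-0.314\,\omega$: for $\omega\le1.276$ use $\mu\le0.2291$, and on $[1.276,1.866]$ use the convexity of $0.75/\omega$. Also $4\omega\rho-5.4\rho^2\le0.741\,\omega^2$, and $X$ increases with $\mu$ for fixed $\omega,\rho$. Thus
\[
X\le0.113\,\omega^2-0.278\,\omega+0.117 .
\]
This convex function is negative at $1$ and at $1.866$.

\paragraph{Case (b): $\alpha<b^2$.}
Here $\mu\le0.0426$. Since $q_uq_s\ge b^2$, we have $0<b^2-\alpha\le\nu-\mu(1+a)\le\mu(\rho-1.239)$. Therefore
\[
X\le2.086(4\rho-1.714)-5.4\rho^2+0.64+7.6(\rho-1.239)\le-5.4\rho^2+16\rho-12.3<0 .\qedhere
\]
\end{proof}

\subsubsection*{The overlap of two vertices}

Fix an original edge $uv$, and put
\[
a=a_{uv},\quad S=\Delta_u+\Delta_v,\quad\Pi=\Delta_u\Delta_v,\quad P=q_uq_v=b^2+bS+\Pi,\quad t=a/P .
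\]
From now on, sums over $s$ range over the vertices other than $u$ and $v$. Edge quantities with index $s$ refer to $us$ if unprimed and to $vs$ if primed. Let $\ell_s=1-(\mu_s+\mu'_s)/m\in[0,1]$. The overlaps of the marginals and of the shortfalls are
\[
Q=\sum_s\bigl[\mu_s\mu_s'+0.16\,\ell_s(\mu_s-\mu'_s)^2\bigr],\qquad
\Omega=\sum_s\bigl[d_sd'_s+0.03(d_s^2+d_s'^2)\bigr].
\]

\begin{lemma}\label{lem:lower}
If $t\le0.916$, then $Q\ge0.8591-0.889\,t$.
\end{lemma}
\begin{proof}
In the notation of Lemma~\ref{lem:pair}, let $\xi_s=\beta_s/q_v$, $\xi'_s=\beta'_s/q_u$ and $k_s=0.489\,\ell_s$. By \eqref{eq:basic}, $L_s\le m\ell_s/0.2397\le4k_s$. Lemmas~\ref{lem:paths} and~\ref{lem:pair}(a) give
\begin{equation}\label{eq:rel}
1-t\le\frac{N(u,v)}P\le\sum_s\Bigl[\xi_s\xi'_s+\frac{k_s}2(\xi_s^2+\xi_s'^2)\Bigr].
\end{equation}

Fix $s$ and drop the index. Lemma~\ref{lem:pair}(b) gives $\delta\le k(1-\delta)^2$. This implies $\delta\le0.265$, and then $\delta\le k/(1+1.735k)$. Also $\xi_i'=tq_v\lambda_{vi}h_i\le0.5041\,th_i$, and likewise for $\xi_i$. So Lemma~\ref{lem:pair}(c) and its symmetric version yield
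\begin{equation}\label{eq:xi}
(1-\varepsilon)\xi\le t\mu+n,\qquad(1-\varepsilon)\xi'\le t\mu'+n,
\qquad\text{where } n=\xi\xi',\quad\varepsilon=\frac{0.5041\,tk}{1+1.735k}\le0.1224 .
\end{equation}
Let $\theta=\theta(t)$ equal $0.709$ for $t\le0.87$, and decrease linearly to $0.6875$ at $t=0.916$. Put $W=\theta(1+k/2)$ and $p=t(\mu+\mu')/2=\frac{tm}2(1-k/0.489)$. We claim that
\begin{equation}\label{eq:claim}
W+p/W\le1-\varepsilon .
\end{equation}
For fixed $k$, this has the form $t\le W(1-W)/(c_1+c_2W)$ with $c_1,c_2\ge0$, and the right side is concave in $W$. So it suffices to check $t=0.87$ and $t=0.916$. For these two values, the cubic $(1+1.735k)\bigl((1-\varepsilon)W-W^2-p\bigr)$ is at least, respectively,
\begin{align*}
0.0024-0.038k+0.185k^2-0.219k^3&\ge(k-0.135)^2(0.125-0.219k)\ge0,\\
0.00015-0.0071k+0.261k^2-0.206k^3&\ge0.00015-0.0071k+0.16k^2>0
\end{align*}
for $0\le k\le0.489$. This proves \eqref{eq:claim}.

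Multiplying the two inequalities in \eqref{eq:xi} and using \eqref{eq:claim}, we get
\begin{equation}\label{eq:n}
n\,(W^2+p^2/W^2-n)\le t^2\mu\mu'\le p^2 .
\end{equation}
Hence $(n-W^2)(n-p^2/W^2)\ge0$. Since $\xi\le1-a/q_v<0.6$ and likewise $\xi'<0.6$, we have $n<W^2$. So $n\le p^2/W^2$, and \eqref{eq:n} gives $n\le\hat n:=t^2\mu\mu'/W^2$. Moreover,
\[
(t\mu+n)(t\mu'+n)\le\hat n\,(W^2+2p+p^2/W^2)\le\hat n(1-\varepsilon)^2 .
\]
By \eqref{eq:xi}, therefore, $\xi^2+\xi'^2\le2\hat n+t^2(\mu-\mu')^2/(1-\varepsilon)^2$. The term of $s$ in \eqref{eq:rel} is thus at most
\[
(1+k)\hat n+\frac{kt^2(\mu-\mu')^2}{2(1-\varepsilon)^2}\le\frac{t^2}{\theta^2}\bigl[\mu\mu'+0.16\,\ell(\mu-\mu')^2\bigr].
\]
Summing over $s$ gives $Q\ge(1-t)\theta(t)^2/t^2$.

On each of $(0,0.87]$ and $[0.87,0.916]$ this lower bound is convex, being a product of nonnegative, nonincreasing convex functions. After adding $0.889\,t$, its value exceeds $0.8596$ at $t=0.863$ and $0.85911$ at $t=0.885$. At both points the derivative lies in $[-0.0003,0]$. The two tangent lines stay above $0.8591$ on their intervals, which proves the lemma.
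\end{proof}

\begin{lemma}\label{lem:upper}
$Q+12.9\,\Omega+5.4\,N(u,v)^2\le0.1564-1.13\,S+\mu_{uv}$.
\end{lemma}
\begin{proof}
Let $z_s=(\phi_s+\phi'_s)/2$, and let
\[
Y_u=\sum_s\bigl[\tau_s\mu_s+0.01\,\tau_s+b\sigma_s(d_s+d'_s)+0.91\,\sigma_s(b^2-\alpha_s)^+\bigr].
\]
Define $Y_v$ symmetrically. We first show that
\begin{equation}\label{eq:split}
Q+12.9\,\Omega\le\sum_sz_s^2+Y_u+Y_v .
\end{equation}
Fix $s$, drop the index, and assume by symmetry that $D=\mu'-\mu\ge0$. We have the identity
\[
\mu\mu'=z^2+\tau\mu+\tau'\mu'-\tau\tau'-\tfrac14(D-\tau+\tau')^2 .
\]
Let $\tau_0=\min\{\tau,D\}$. Then $|D-\tau+\tau'|\ge D-\tau_0$ and $3\tau_0\le\mu+\mu'=m(1-\ell)$. Maximizing the quadratic in $D$,
\[
0.16\,\ell D^2-\tfrac14(D-\tau_0)^2\le\frac{0.16\,\ell\tau_0^2}{1-0.64\,\ell}\le\frac{0.025\,\ell(1-\ell)}{1-0.64\,\ell}\,\tau_0\le0.01\,\tau .
\]
So the term of $s$ in $Q$ is at most $z^2+\tau\mu+\tau'\mu'+0.01(\tau+\tau')-\tau\tau'$.

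For $\Omega$, let $\eta=m-b^2$ and $\hat d=\min\{d,\eta\tau/b^2\}$, and define $\hat d'$ likewise. Since $y_e\le1$, we have $d\le(m-\alpha)\sigma$. It follows that $\hat d\le\eta\sigma$ and $d-\hat d\le(m/b^2)\,\sigma(b^2-\alpha)^+$. Hence
\[
b(\sigma+\sigma')(d+d')+\tau\tau'\ge2.848(\hat d+\hat d')^2+2.289\,\hat d\hat d'\ge12.9\bigl[\hat d\hat d'+0.03(\hat d^2+\hat d'^2)\bigr].
\]
As $d,d'\le0.04$, replacing $\hat d,\hat d'$ by $d,d'$ increases the right side by at most
\[
12.9\cdot0.0424\,(d-\hat d+d'-\hat d')\le0.91\bigl[\sigma(b^2-\alpha)^++\sigma'(b^2-\alpha')^+\bigr].
\]
Adding the bounds for $Q$ and $\Omega$ proves \eqref{eq:split}.

Next we bound $Y_u$. Since $q_s\ge b+d_s+d'_s$, $q_u\ge b$ and $\Lambda_s\ge\sigma_s$,
\[
q_uq_s\Lambda_s\ge bq_u\Lambda_s+b\sigma_s(d_s+d'_s).
\]
For the edge $uv$ itself, \eqref{eq:log} gives $bq_u\Lambda_{uv}-\tau_{uv}\le\tau_{uv}\nu_v/a\le0.301\,\mu_{uv}$. Also $5.4\,c_uB_v\le0.83\cdot0.77^2/4<0.13$. Now sum \eqref{eq:edge} over $s$ and apply Lemma~\ref{lem:budget}. Using $\sum_{e\ni u}\tau_e=mj_u-\Delta_u$ and $\sum_{e\ni u}\Lambda_e=-\ln r_u$, we obtain
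\begin{equation}\label{eq:Y}
2Y_u+5.4\,N(u,v)^2\le2.02(mj_u-\Delta_u)+2bq_u\ln r_u+0.0751\,q_u^2(1-j_u)+\mu_{uv}.
\end{equation}
The same holds for $v$.

To bound $\sum_sz_s^2$, let $F=1-(j_u+j_v)/2$ and $R=r_ur_v$. We have $\sum_sz_s\le mF$. By Lemma~\ref{lem:border}, $F\ge R$ and $z_s\le m(F-R/2)$ for every $s$. This cap is at least half of $mF$, so convexity gives
\begin{equation}\label{eq:z}
\sum_sz_s^2\le m^2\bigl[(F-R/2)^2+R^2/4\bigr].
\end{equation}

Substitute \eqref{eq:z} and the average of \eqref{eq:Y} for $u$ and $v$ into \eqref{eq:split}. The resulting upper bound has derivative at least $0.46-m^2>0$ in each of $j_u,j_v$, with the other quantities fixed. So we may replace $j_u$ by $1-r_u$ and $j_v$ by $1-r_v$. With $V(r)=r^2-r^3+r^4/2$, the bracket in \eqref{eq:z} then equals
\[
\tfrac12\bigl(V(r_u)+V(r_v)\bigr)-\tfrac14(r_u-r_v)^2(r_u+r_v-1)^2 .
\]
We conclude that
\begin{equation}\label{eq:Psi}
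Q+12.9\,\Omega+5.4\,N(u,v)^2\le\tfrac12\bigl(\Psi(r_u,q_u)+\Psi(r_v,q_v)\bigr)-1.01\,S+\mu_{uv},
\end{equation}
where
\[
\Psi(r,q)=m^2V(r)+2.02\,m(1-r)+2bq\ln r+0.0751\,q^2r .
\]
For $r\in(0,1]$ and $q\ge b$ we have $\partial_r^2\Psi\le2m^2-2b^2=-1/8$. Direct evaluation gives
\[
\Psi(0.717,\,b)<0.15639\qquad\text{and}\qquad\Psi(0.788,\,b+0.04)<0.14673,
\]
with $|\partial_r\Psi|<0.0003$ at both points. Hence $\Psi(r,b)\le0.1564$ and $\Psi(r,b+0.04)\le0.1468$ for all $r$. Since $\Psi$ is convex in $q$, we get $\Psi(r,b+\Delta)\le0.1564-0.24\,\Delta$ for $0\le\Delta\le0.04$. Substituting this into \eqref{eq:Psi} proves the lemma.
\end{proof}

\subsubsection*{Comparing the two bounds}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
In the second distribution each edge $e$ has marginal at most $4d_e$. So each vertex is covered with probability at most $0.16$, and the activities at a vertex sum to at most $0.16/0.68<0.24$. Lemmas~\ref{lem:paths} and~\ref{lem:pair}(a) give $\tilde\alpha_{uv}\ge(1-4\Delta_u)(1-4\Delta_v)-16\,\Omega$. A union bound gives $\tilde\alpha_{uv}\ge1-4S$. With $\Omega_0=\min\{\Omega,\Pi\}$, these combine to
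\[
\tilde\alpha_{uv}\ge1-4S+16(\Pi-\Omega_0).
\]
Suppose that the lemma fails for $uv$. Then
\begin{equation}\label{eq:fail}
a+\mu_{uv}<U:=\tfrac7{32}+S-4(\Pi-\Omega_0).
\end{equation}
The function $0.916P-\frac7{32}-S$ is affine in each of $\Delta_u,\Delta_v$ and positive at the corners of $[0,0.04]^2$. So $t\le0.916$, and Lemma~\ref{lem:lower} applies. Also
\[
5.4\,N(u,v)^2\ge0.4\,N(u,v)-0.00741\ge0.4(P-a)-0.00741 .
\]
Together with Lemma~\ref{lem:upper}, these bounds give
\[
0.69529+1.13\,S+0.4P+12.9\,\Omega_0\le\Bigl(\frac{0.889}P+0.4\Bigr)a+\mu_{uv}<\Bigl(\frac{0.889}P+0.4\Bigr)U,
\]
where the last step uses \eqref{eq:fail}. Multiplying by $P$ and rearranging,
\[
P\,(0.72068+0.9425\,S+2\Pi)-0.889\bigl(\tfrac7{32}+S\bigr)+3.556(\Pi-\Omega_0)+11.3\,P\,\Omega_0<0 .
\]
Since $P=b^2+bS+\Pi$ and $0\le\Omega_0\le\Pi$, this implies
\begin{equation}\label{eq:last}
0.00892-0.2402\,S+0.5\,S^2+\Pi\bigl(0.72068+0.9425\,S+2P+\min\{3.556,\,11.3P\}\bigr)<0 .
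\end{equation}

If $S\le0.04$, the first three terms sum to at least $0.0001$, a contradiction. If $S>0.04$, then $P\ge0.3034$, so the coefficient of $\Pi$ is at least $4.79$. Moreover $(0.04-\Delta_u)(0.04-\Delta_v)\ge0$ gives $\Pi\ge0.04\,S-0.0016$. The left side of \eqref{eq:last} is then at least
\[
0.001256-0.0486\,S+0.5\,S^2\ge0.001256-0.5\cdot0.0486^2>0,
\]
again a contradiction.
\end{proof}

\section{Discussion}\label{sec:disc}

The output distribution of our algorithm does not depend on the arrival order, yet its ratios exceed the limits for stationary OCRSs. The difference comes from Lemma~\ref{lem:border}, which the reduction to contention resolution discards. Several questions remain.
\begin{enumerate}
\item Is the independence benchmark $(3-\sqrt5)/2$ attainable against the prophet in general graphs? We do not reach it. The optimal ratio now lies between $0.375$ and the upper bound $0.419$ of~\cite{SV}.
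\item Our algorithm treats every edge as if it arrived last. How much can be gained from the higher availability of early edges?
\item Lemma~\ref{lem:border} involves at most three vertices and holds for the fractional prophet. Do constraints on larger sets, or odd-set constraints for the integral prophet, give better ratios?
\item Can the same ratios be obtained in polynomial time from samples of the weights?
\end{enumerate}

\end{document}
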